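\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{exmp}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Lie}{\mathcal L}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The Bergman projection of Lie ball quotients]{The $L^p$-regularity problem for the Bergman projection of the tetrablock and of Lie ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

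\begin{abstract}
We find the exact range of $L^p$-boundedness of the Bergman projection on the quotient of the Lie ball of $\C^n$, $n\ge3$, by any nontrivial finite reflection group. For the tetrablock the range is $11/8<p<11/3$.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

The \emph{Bergman projection} $P_D$ of a domain $D\subseteq\C^n$ is the orthogonal projection of $L^2(D)$ onto its subspace $A^2(D)$ of holomorphic functions. The \emph{$L^p$-regularity problem} for $D$ asks for the set of all $p\in[1,\infty]$ such that
\begin{equation}\label{eq:basic}
\|P_Df\|_{L^p}\le C\|f\|_{L^p}\qquad\forall f\in L^2(D)\cap L^p(D).
\end{equation}
By duality and interpolation, this set is an interval which contains $2$ and is stable under $p\mapsto p'=p/(p-1)$. The survey \cite{Z} describes many examples.

Two classes of non-smooth domains have received much attention. The first consists of the symmetric domains of higher rank. For the Lie ball and its unbounded realization, the tube over the light cone, the problem was raised and partly solved in \cite{BB}. Oscillation of the kernel was brought into play in \cite{BBPR,BBGR}, and the sharp range for the tube followed from the decoupling theorem of \cite{BD}; see \cite{BN}. The second class consists of quotients by finite groups. Complete answers are known for monomial polyhedra \cite{BCEM} and for the symmetrized polydisc \cite{CKY,CJY,HW}. After the partial results of \cite{DM}, Chakrabarti and Monguzzi \cite{CM} showed that the range is $(1,\infty)$ for every reflection quotient of the unit ball of $\C^2$.

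All these quotients are covered by balls or polydiscs. In this paper we solve the problem for the reflection quotients of irreducible symmetric domains of higher rank, where the difficulties of the two classes occur together. The best known of these quotients is the \emph{tetrablock}. It comes from $\mu$-synthesis \cite{AWY} and is a basic example in the theory of invariant distances \cite{EKZ}. Its Bergman kernel was computed in \cite{T}. To our knowledge, the $L^p$ range had not been determined for the tetrablock or for any other domain in Corollary \ref{cor:range} below.

Integrals are taken with respect to Lebesgue measure, and $z\cdot w=\sum_jz_jw_j$. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on the dimension, the group and the exponents. We write $A\approx B$ if also $B\lesssim A$.

\subsection{Lie ball quotients}
Throughout, $n\ge3$. The \emph{Lie ball} is
\[
\Lie_n=\{z\in\C^n:\ |z|<1,\ 2|z|^2-|z\cdot z|^2<1\}.
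\]
We denote its Bergman projection by $P$. Its Bergman kernel is a constant multiple of $h(z,w)^{-n}$, where
\[
h(z,w)=1-2\,z\cdot\ol w+(z\cdot z)\,\ol{(w\cdot w)}.
\]
The real orthogonal group $O(n)$ acts on $\Lie_n$. Let $W\subset O(n)$ be a finite group generated by reflections. Choose a real unit normal $\alpha$ for each of its reflecting hyperplanes, or \emph{mirrors}, and let $R_W$ be the set of these normals. Put
\[
J_W(z)=\prod_{\alpha\in R_W}\alpha\cdot z .
\]
A function $f$ is \emph{skew} if $f\circ g=(\det g)f$ for all $g\in W$. The polynomial $J_W$ is skew. A skew holomorphic function vanishes on every mirror, so it is divisible by $J_W$.

We use the following classical facts \cite[Sections 1.12, 3.5 and 3.13]{Hum}. The stabilizer $W_a$ of $a\in\R^n$ is generated by the reflections whose mirrors contain $a$. The invariant polynomials of $W$ have $n$ algebraically independent homogeneous generators. These are the components of an \emph{orbit map} $\pi:\C^n\to\C^n$, whose Jacobian is a nonzero multiple of $J_W$. The map $\pi$ is proper and its fibres are the orbits of $W$. Hence $D=\pi(\Lie_n)$ is a bounded domain, which we call a \emph{Lie ball quotient}.

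\begin{exmp}\label{ex:tetra}
The tetrablock is the set of points $(A_{11},A_{22},\det A)$, where $A$ is a symmetric complex $2\times2$ matrix with $\|A\|<1$. These matrices are exactly
\[
A=\begin{pmatrix}z_1+iz_2&iz_3\\ iz_3&z_1-iz_2\end{pmatrix},\qquad z\in\Lie_3 .
\]
So the tetrablock is the image of $\Lie_3$ under $(z_1+iz_2,\,z_1-iz_2,\,z\cdot z)$, which is an orbit map for the group generated by $z_3\mapsto-z_3$. The quotients of $\Lie_n$ by a single reflection are the domains studied in \cite{GZ}.
\end{exmp}

\begin{remark}
Balls and Lie balls are the only irreducible bounded symmetric domains that admit a reflection \cite{Got,Mes}. A finite group of automorphisms of $\Lie_n$ is conjugate to a group of maps $\lambda O$ with $|\lambda|=1$ and $O\in O(n)$. If $\lambda O$ fixes a hyperplane, then $\ol\lambda$ is an eigenvalue of $O$ of multiplicity greater than $n/2$, so $\lambda$ is real. Up to conjugacy, our groups are therefore all the finite reflection groups of irreducible bounded symmetric domains of rank at least two.
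\end{remark}

\subsection{Lifting along the orbit map}
The following reduction goes back to Bell \cite{Bell}. In this form it is due to \cite{BCEM,DM}.

\begin{proposition}\label{prop:lift}
Let $D=\pi(\Lie_n)$ and $1\le p<\infty$, and set $\sigma=|J_W|^{2-p}$. Then \eqref{eq:basic} holds if and only if
\begin{equation}\label{eq:weighted}
\int_{\Lie_n}|Pf|^p\sigma\lesssim\int_{\Lie_n}|f|^p\sigma\qquad\text{for all skew } f\in L^2(\Lie_n)\cap L^p(\Lie_n,\sigma).
\end{equation}
\end{proposition}

Indeed, $u\mapsto J_W\cdot(u\circ\pi)$ is a multiple of a unitary map from $L^2(D)$ onto the skew part of $L^2(\Lie_n)$. It carries $A^2(D)$ onto the skew part of $A^2(\Lie_n)$, so it intertwines $P_D$ with $P$. It also turns the norm of $L^p(D)$ into a multiple of the norm of $L^p(\Lie_n,\sigma)$.

\subsection{Main Results}
The answer depends on the group only through the largest number of mirrors that share a line,
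\[
N_W=\max_{a\in\R^n\setminus\{0\}}\#\{\alpha\in R_W:\alpha\cdot a=0\}.
\]
If $W$ is nontrivial, then $N_W\ge1$. Set
\[
p_W=2+\frac{n+2}{n-2+2N_W},\qquad\text{so that}\qquad p_W'=\frac{3n-2+4N_W}{2n+2N_W}.
\]

\begin{theorem}\label{thm:main}
Let $W\subset O(n)$ be a nontrivial finite reflection group. The estimate \eqref{eq:weighted} holds for $2\le p<p_W$ and fails for $p=p_W'$.
\end{theorem}

\begin{corollary}\label{cor:range}
Let $D$ be the quotient of $\Lie_n$ by a nontrivial finite reflection group $W$, and let $p\in[1,\infty]$. Then $P_D$ satisfies \eqref{eq:basic} if and only if
\[
\frac{3n-2+4N_W}{2n+2N_W}<p<\frac{3n-2+4N_W}{n-2+2N_W}.
\]
In particular, the Bergman projection of the tetrablock is bounded on $L^p$ if and only if $11/8<p<11/3$.
\end{corollary}

For the domains of \cite{GZ} the range is $\frac{3n+2}{2n+2}<p<\frac{3n+2}{n}$. The dihedral group with $m$ mirrors, acting on $\Lie_3$, has $p_W=2+\frac5{2m+1}$. So the range can be arbitrarily short in a fixed dimension. Two cases outside the corollary agree with its formula: $n=2$, $N_W=1$ gives the known range $(4/3,4)$ of the symmetrized bidisc, and $N_W=0$ gives the known range of the tube over the light cone.

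We end the introduction with a word on the proof. Its starting point is the idea of \cite{CM}: near a boundary point only a stabilizer matters, and divisibility of skew functions by the Jacobian absorbs the singularity of $\sigma$. In \cite{CM} this gives a pointwise bound for the weighted kernel of the quotient by translates of the kernel of the ball. No such bound can hold for all $p$ here. The modulus of the kernel of $\Lie_3$ defines a bounded operator for $4/3<p<4$ \cite{BB}, while the tetrablock is already irregular at $p=11/3$.

We use divisibility instead to prove a weighted $L^\infty$ estimate. The division is carried out on a normal derivative, at every point of a ray going into the domain. We then interpolate with an $L^2$ estimate whose weight is singular along a mirror. This second estimate captures the cancellation in the kernel, and no decoupling is needed. The passage between the Lie ball and the tube follows \cite{BB}. Reducing to a projection with a large weight is a device of \cite{BBPR,BBGRS}.

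\section{Preliminary results}\label{sec:prelim}

Write $z=(z_1,z')\in\C\times\C^{n-1}$, and put $\e=(1,0,\dots,0)$ and $\Delta(z)=z_1^2-z'\cdot z'$. The light cone and the tube over it are
\[
\Lambda=\{y\in\R^n:y_1>|y'|\},\qquad T=\R^n+i\Lambda .
\]
Points of $T$ are written $z=x+iy$ and $w=t+iv$. We take the following facts from \cite{FK}. The Bergman kernel of $T$ is a constant multiple of $\Delta((z-\ol w)/i)^{-n}$. For integers $\nu\ge n$ there is $c_\nu>0$ such that
\begin{equation}\label{eq:laplace}
\Delta(\zeta)^{-\nu}=c_\nu\int_\Lambda e^{-\zeta\cdot\xi}\Delta(\xi)^{\nu-n/2}\,d\xi,\qquad \re\zeta\in\Lambda.
\end{equation}
For $y\in\Lambda$ there is a positive definite symmetric matrix $L_y$, equal to $\Delta(y)^{1/2}$ times a Lorentz boost, with
\[
L_y\e=y,\qquad L_y\Lambda=\Lambda,\qquad \Delta(L_y\zeta)=\Delta(y)\Delta(\zeta),\qquad \det L_y=\Delta(y)^{n/2}.
\]

In this section and the next, $G\subset O(n)$ is a finite reflection group that fixes $\e$, possibly the trivial group. We set $N=\#R_G$, and skew means skew for $G$. For $\alpha\in R_G$ define
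\begin{gather*}
\mu(y)=y_1-|y'|,\qquad \rho_\alpha(y)=\big(\Delta(y)+(\alpha\cdot y)^2\big)^{1/2},\\
m_\alpha(z)=|\alpha\cdot x|+\rho_\alpha(y),\qquad M(z)=\prod_{\alpha\in R_G}m_\alpha(z).
\end{gather*}
Then $y_1\mu(y)\le\Delta(y)\le2y_1\mu(y)$. The function $M$ is $G$-invariant, and $|J_G|\le M$.

Write $y\prec u$ if $u-y\in\Lambda$. The functions $y_1$, $\mu$, $\Delta$ and $\rho_\alpha$ are homogeneous and increase with respect to $\prec$. For the last one, note that $\rho_\alpha(y)^2=\Delta(y-(\alpha\cdot y)\alpha)$. The vector $L_y\alpha$ has first coordinate $\alpha\cdot y$ and satisfies $\Delta(L_y\alpha)=-\Delta(y)$. Hence $|L_y\alpha|^2=\Delta(y)+2(\alpha\cdot y)^2$, and
\begin{equation}\label{eq:rho}
\rho_\alpha(y)\le|L_y\alpha|\le\sqrt2\,\rho_\alpha(y).
\end{equation}

To each $z\in T$ we attach the ellipsoid
\[
B(z)=\{z+L_y\zeta:\ \zeta\in\C^n,\ |\zeta|<1/4\},
\]
whose volume is a constant times $\Delta(y)^n$.

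\begin{lemma}\label{lem:box}
If $w\in B(z)$, then $y/2\prec v\prec2y$. Consequently $v_1\approx y_1$, $\mu(v)\approx\mu(y)$, $\Delta(v)\approx\Delta(y)$ and $m_\alpha(w)\approx m_\alpha(z)$.
\end{lemma}

\begin{proof}
For $|\zeta|<1/4$ we have $\e/2\pm\im\zeta\in\Lambda$. Applying $L_y$ gives the first claim. The others follow from monotonicity and from the bound $|\alpha\cdot(t-x)|\le\rho_\alpha(y)/2$, which comes from \eqref{eq:rho}.
\end{proof}

The next lemma is the quantitative form of divisibility by the Jacobian.

\begin{lemma}\label{lem:division}
If $F$ is holomorphic and skew on $T$, then
\[
|F(z)|\lesssim\frac{|J_G(z)|}{M(z)}\,\sup_{B(z)}|F|\qquad\forall z\in T.
\]
\end{lemma}

\begin{proof}
Choose a unit vector $\eta\in\R^n$ with $|L_y\alpha\cdot\eta|\ge c|L_y\alpha|$ for all $\alpha\in R_G$. This is possible with $c=c(n,N)>0$, because $N$ thin bands do not cover the sphere. On the circle $\{z+\tau L_y\eta:|\tau|=1/5\}\subset B(z)$, the mean of the logarithm of the modulus of the factor of $J_G$ given by $\alpha$ is
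\[
\log\max\big(|\alpha\cdot z|,\ |L_y\alpha\cdot\eta|/5\big).
\]
By \eqref{eq:rho}, this is at least $\log m_\alpha(z)-C$. The function $F/J_G$ is holomorphic, so $\log|F/J_G|$ at $z$ is at most its mean over the circle. That mean is at most $\log\sup_{B(z)}|F|-\log M(z)+C$.
\end{proof}

We also need to compare points which are far apart.

\begin{lemma}\label{lem:cone}
Let $y\in\Lambda$. For $u\succ y$ and $\alpha\in R_G$ we have
\begin{equation}\label{eq:rhoratio}
\frac{\rho_\alpha(u)}{\rho_\alpha(y)}\lesssim\frac{u_1}{y_1}\Big(\frac{\mu(u)}{\mu(y)}\Big)^{1/2}.
\end{equation}
For every $\eps>0$ we have
\begin{equation}\label{eq:coneint}
\int_{y+\Lambda}u_1^{-\frac{n-2}2-\eps}\Delta(u)^{-\frac n2-\eps}\,du\lesssim y_1^{-\frac{n-2}2-\eps}\Delta(y)^{-\eps}.
\end{equation}
\end{lemma}

\begin{proof}
Write $u'=|u'|\omega$ with $\omega\in S^{n-2}$. Since $u-y\in\Lambda$, we have $\mu(u)=u_1-u'\cdot\omega\ge y_1-y'\cdot\omega$. Also $|y'|<y_1$. Therefore
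\begin{equation}\label{eq:cap}
|y_1\omega-y'|^2\le2y_1(y_1-y'\cdot\omega)\le2y_1\mu(u).
\end{equation}
It follows that
\[
|\alpha\cdot u|\le\frac{u_1}{y_1}\Big(|\alpha\cdot y|+\sqrt{2y_1\mu(u)}\Big).
\]
Moreover $y_1\mu(u)\le\Delta(y)\mu(u)/\mu(y)$ and $\Delta(u)\le2(u_1/y_1)\,y_1\mu(u)$. As $u_1\ge y_1$ and $\mu(u)\ge\mu(y)$, these inequalities give \eqref{eq:rhoratio}.

For \eqref{eq:coneint}, use the coordinates $A=u_1$, $B=\mu(u)$ and $\omega$. Then $du\le A^{n-2}\,dA\,dB\,d\omega$ and $\Delta(u)\ge AB$. By \eqref{eq:cap}, $\omega$ is confined to a set of measure $\lesssim(B/y_1)^{(n-2)/2}$. So the integral is at most a constant times
\[
y_1^{-\frac{n-2}2}\int_{y_1}^\infty A^{-1-2\eps}\,dA\int_{\mu(y)}^\infty B^{-1-\eps}\,dB\approx y_1^{-\frac{n-2}2-\eps}\Delta(y)^{-\eps}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:kernel}
For $z,w\in T$ put $u=y+v$ and $X=L_u^{-1}(x-t)$, and let $\partial_1=\partial/\partial z_1$. For integers $\nu\ge1$ and $j\ge0$,
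\begin{align}
\big|\partial_1^j\,\Delta((z-\ol w)/i)^{-\nu}\big|&\lesssim\mu(u)^{-j}\Delta(u)^{-\nu}(1+|X|)^{-\nu},\label{eq:ker}\\
M(w)&\lesssim M(z)\Big[(1+|X|)\,\frac{u_1}{y_1}\Big(\frac{\mu(u)}{\mu(y)}\Big)^{1/2}\Big]^N.\label{eq:M}
\end{align}
\end{lemma}

\begin{proof}
Let $\zeta=(z-\ol w)/i=L_u(\e-iX)$. Then $\Delta(\zeta)=\Delta(u)\Delta(\e-iX)$, and
\[
|\Delta(\e-iX)|^2=\big(1+(X_1+|X'|)^2\big)\big(1+(X_1-|X'|)^2\big)\ge1+2|X|^2 .
\]
This proves \eqref{eq:ker} for $j=0$. It also shows that $\Delta$ does not vanish at points whose real part lies in $\Lambda$. Hence the quadratic polynomial $\tau\mapsto\Delta(\zeta+\tau\e)$ has no zero with $|\tau|<\mu(u)$. Factoring it and using the Leibniz rule gives \eqref{eq:ker} for all $j$.

By \eqref{eq:rho},
\[
m_\alpha(w)\le|\alpha\cdot x|+\big(1+\sqrt2|X|\big)\rho_\alpha(u)\lesssim(1+|X|)\frac{\rho_\alpha(u)}{\rho_\alpha(y)}\,m_\alpha(z).
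\]
Now \eqref{eq:M} follows from \eqref{eq:rhoratio}.
\end{proof}

Finally, we describe the link with the Lie ball. The Cayley transform \cite[Chapter X]{FK} is the biholomorphism $\Phi:T\to\Lie_n$ given by
\[
\Phi(z)=\frac{(\Delta(z)+1,\ 2z')}{\Delta(z+i\e)},\qquad \Phi^{-1}(\zeta)=\frac{(i(1-\zeta\cdot\zeta),\ -2\zeta')}{h(\zeta,\e)}.
\]
It is holomorphic near $\ol T$, satisfies $\Phi(0)=-\e$, and commutes with the orthogonal maps that fix $\e$.

Given a unit vector $a\in\R^n$, fix $O\in O(n)$ with $O\e=a$. For $|\lambda|=1$ set
\begin{equation}\label{eq:chart}
\Phi_{a,\lambda}=\lambda\,O\circ\Phi,\qquad G=O^{-1}W_aO.
\end{equation}
The map $\Phi_{a,\lambda}$ intertwines $G$ with $W_a$, so $\det\Phi_{a,\lambda}'$ is $G$-invariant. For $c>0$, the preimage of $\{|h(\cdot,\lambda a)|\ge c\}$ under $\Phi_{a,\lambda}$ is bounded. On bounded subsets of $T$ we have
\begin{equation}\label{eq:chartbounds}
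|\det\Phi_{a,\lambda}'|\approx1,\qquad |J_{W_a}\circ\Phi_{a,\lambda}|\approx|J_G|,
\end{equation}
with constants depending on the subset. Lastly, every biholomorphism $\Psi:T\to\Lie_n$ satisfies
\begin{equation}\label{eq:transform}
(\det\Psi')\cdot(Pf)\circ\Psi=P_T\big((\det\Psi')\cdot f\circ\Psi\big).
\end{equation}

\section{Bounds on the tube}\label{sec:tube}

Fix $k=N+n+1$. Consider the operator
\[
Qf(z)=\int_T\Delta((z-\ol w)/i)^{-n-k}f(w)\,\Delta(v)^k\,dw
\]
and its adjoint for Lebesgue measure,
\[
Q^*f(z)=\Delta(y)^k\int_T\Delta((z-\ol w)/i)^{-n-k}f(w)\,dw .
\]
Both commute with $G$. At first we apply them only to bounded functions with compact support. We prove weighted $L^\infty$ and $L^2$ bounds, and then recover $P_T$ as a multiple of $QQ^*$.

\begin{lemma}\label{lem:Qstar}
If $f$ is skew and $|f|\le|J_G|$, then $|Q^*f|\lesssim|J_G|$.
\end{lemma}

\begin{proof}
The function $H=\Delta(y)^{-k}Q^*f$ is holomorphic and skew. In the notation of Lemma \ref{lem:kernel}, the bound \eqref{eq:M} gives
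\[
|f(w)|\lesssim M(z)(1+|X|)^N\big(\Delta(u)/\Delta(y)\big)^N .
\]
We use \eqref{eq:ker} and integrate first in $t$. Here $dt=\Delta(u)^{n/2}dX$, and the integral in $X$ converges because $k>N$. We obtain
\[
|H(z)|\lesssim\frac{M(z)}{\Delta(y)^N}\int_{y+\Lambda}\Delta(u)^{N-k-\frac n2}\,du=\frac{M(z)}{\Delta(y)^k}\int_{\e+\Lambda}\Delta(u)^{N-k-\frac n2}\,du .
\]
The last integral is finite, since $\Delta(u)\ge u_1\ge1$ on $\e+\Lambda$ and $k-N>n$. Lemmas \ref{lem:box} and \ref{lem:division} now give $|H|\lesssim|J_G|\Delta(y)^{-k}$.
\end{proof}

The corresponding bound for $Q$ requires a weight. In its proof we divide a normal derivative of $Qf$ by $J_G$, and then integrate back.

\begin{lemma}\label{lem:Linfty}
Let $0\le\theta\le1$ and $0<\eps<1$. Put
\begin{equation}\label{eq:phi}
\beta=\frac{n-2}2+(1-\theta)N+\eps,\qquad\phi(z)=M(z)^{-\theta}\,y_1^{-\beta}\,\Delta(y)^{-\eps}.
\end{equation}
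If $f$ is skew and $|f|\le|J_G|\phi$, then $|Qf|\lesssim|J_G|\phi$.
\end{lemma}

\begin{proof}
Let $F=Qf$, $b=(1-\theta)N$ and $j=N+1$. Since $k\ge\beta+\eps$ and $v\prec u$,
\[
v_1^{-\beta}\Delta(v)^{k-\eps}\approx v_1^{k-\eps-\beta}\mu(v)^{k-\eps}\lesssim u_1^{-\beta}\Delta(u)^{k-\eps}.
\]
Together with $|J_G|\le M$ and \eqref{eq:M}, this gives
\[
|f(w)|\Delta(v)^k\lesssim M(z)^{1-\theta}(1+|X|)^b\Big(\frac{u_1}{y_1}\Big)^b\Big(\frac{\mu(u)}{\mu(y)}\Big)^{b/2}u_1^{-\beta}\Delta(u)^{k-\eps}.
\]
Since $j\ge b/2$, we have $\mu(u)^{-j}(\mu(u)/\mu(y))^{b/2}\le\mu(y)^{-j}$. We use \eqref{eq:ker}, integrate in $t$ as before, and apply \eqref{eq:coneint}:
\begin{align*}
|\partial_1^jF(z)|&\lesssim\mu(y)^{-j}M(z)^{1-\theta}y_1^{-b}\int_{y+\Lambda}u_1^{-\frac{n-2}2-\eps}\Delta(u)^{-\frac n2-\eps}\,du\\
&\lesssim\mu(y)^{-j}M(z)\phi(z).
\end{align*}
The function $\partial_1^jF$ is skew, because $G$ fixes $\e$. By Lemmas \ref{lem:box} and \ref{lem:division},
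\begin{equation}\label{eq:derivative}
|\partial_1^jF(z)|\lesssim\mu(y)^{-j}|J_G(z)|\phi(z)\qquad\forall z\in T.
\end{equation}

Since $f$ has compact support, \eqref{eq:ker} shows that $\tau^l\partial_1^lF(z+i\tau\e)\to0$ as $\tau\to\infty$, for every $l\ge0$. Integration by parts then gives
\[
F(z)=\frac{(-i)^j}{(j-1)!}\int_0^\infty\tau^{j-1}\partial_1^jF(z+i\tau\e)\,d\tau .
\]
Along this ray $J_G$ is constant, $M$ and $y_1$ do not decrease, and $\mu(y+\tau\e)=\mu(y)+\tau$. In particular,
\[
\phi(z+i\tau\e)\le\phi(z)\Big(\frac{\mu(y)}{\mu(y)+\tau}\Big)^{\eps}.
\]
Applying \eqref{eq:derivative} at each point of the ray, we conclude that
\[
|F(z)|\lesssim|J_G(z)|\phi(z)\int_0^\infty\frac{\tau^{j-1}\mu(y)^\eps}{(\mu(y)+\tau)^{j+\eps}}\,d\tau\lesssim|J_G(z)|\phi(z).\qedhere
\]
\end{proof}

We turn to $L^2$. By \eqref{eq:laplace}, the Fourier transform in $x$ turns $Q$ into multiplication by an operator-valued function $S(\xi)$. It vanishes for $\xi\notin\Lambda$. For $\xi\in\Lambda$ it acts on functions on $\Lambda$ as the rank one operator
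\begin{equation}\label{eq:symbol}
S(\xi)g(y)=c\,\Delta(\xi)^{k+\frac n2}\,e^{-y\cdot\xi}\int_\Lambda e^{-v\cdot\xi}g(v)\Delta(v)^k\,dv,\qquad c>0.
\end{equation}
Up to a positive constant, the same formula with $k=0$ describes $P_T$.

\begin{lemma}\label{lem:L2}
Let $\psi(y)=y_1^{-\gamma}\Delta(y)^{-\delta}$, where $\gamma,\delta\ge0$ and $2\gamma/n+\delta<1$. Then $Q$ is bounded on $L^2(T,\psi)$. It is also bounded on $L^2(T,m_\alpha^{-s}\psi)$ for every $\alpha\in R_G$ and $0\le s<1$.
\end{lemma}

\begin{proof}
\emph{Step 1: the weight $\psi$.} Let $\|S(\xi)\|$ be the operator norm on $\mathcal H=L^2(\Lambda,\psi)$. Then
\[
\|S(\xi)\|^2=c^2\Delta(\xi)^{2k+n}\int_\Lambda e^{-2y\cdot\xi}\psi(y)\,dy\int_\Lambda e^{-2y\cdot\xi}\frac{\Delta(y)^{2k}}{\psi(y)}\,dy .
\]
Replace $y$ by $L_\xi^{-1}y$ in both integrals. This changes $y\cdot\xi$ into $y_1$. It changes $y_1$ into $r\,y\cdot\ell$, where $L_\xi^{-1}\e=r\ell$ with $r>0$ and $\ell=(1,\ell')\in\Lambda$. The powers of $r$ and of $\Delta(\xi)$ cancel, and we are left with $\|S(\xi)\|^2=c^2I_1I_2$, where
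\[
I_1=\int_\Lambda e^{-2y_1}(y\cdot\ell)^{-\gamma}\Delta(y)^{-\delta}\,dy,\qquad I_2=\int_\Lambda e^{-2y_1}(y\cdot\ell)^{\gamma}\Delta(y)^{2k+\delta}\,dy .
\]
The integral $I_2$ is uniformly bounded, because $y\cdot\ell\le2y_1$.

By H\"older's inequality and the hypothesis on $\gamma$ and $\delta$, it suffices to bound $I_1$ in two cases: $\gamma=0$ with $\delta<1$, and $\delta=0$ with $\gamma<n/2$. The first is clear in the coordinates $y_1,\mu(y),\omega$. In the second, $I_1$ is a convex function of $\ell'$. So we may take $|\ell'|=1$, and after a rotation $y\cdot\ell=y_1-y_2$. With $y_\pm=y_1\pm y_2$, the other variables range over a ball of radius $\sqrt{y_+y_-}$. Thus
\[
I_1=C\int_0^\infty\!\!\int_0^\infty e^{-y_+-y_-}\,y_-^{-\gamma}\,(y_+y_-)^{\frac{n-2}2}\,dy_+\,dy_-<\infty .
\]
Hence $\sup_\xi\|S(\xi)\|<\infty$, and the first claim follows from Plancherel's theorem.

\emph{Step 2: the weight $|\alpha\cdot x|^{-s}\psi$.} After a rotation we may assume that $\alpha\cdot x=x_n$. Fix $\xi''=(\xi_1,\dots,\xi_{n-1})$ with $(\xi'',0)\in\Lambda$, and let $\Xi=\Delta(\xi'',0)^{1/2}$. As a function of $\xi_n$, the multiplier $S$ is supported in $[-\Xi,\Xi]$, and $\Delta(\xi)=\Xi^2-\xi_n^2$.

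Formula \eqref{eq:symbol} extends $S$ holomorphically to the strip $|\re\xi_n|<\Xi$, where
\[
\|S(\xi)\|=|\Delta(\xi)/\Delta(\re\xi)|^{k+n/2}\,\|S(\re\xi)\|.
\]
For real $\xi_n$ put $d=\Xi-|\xi_n|$. By Step 1, $\|S\|\lesssim1$ on the disc of radius $d/2$ about $\xi_n$. Cauchy's estimates give $\|\partial_{\xi_n}^lS\|\lesssim d^{-l}$ for $l\le2$.

The kernel $\kappa(x_n)=\int e^{ix_n\xi_n}S(\xi'',\xi_n)\,d\xi_n$ therefore satisfies
\begin{equation}\label{eq:CZ}
\|\kappa(x_n)\|\lesssim|x_n|^{-1},
\end{equation}
uniformly in $\xi''$. To see this, split the integral with a smooth cutoff at distance about $|x_n|^{-1}$ from the endpoints $\pm\Xi$. Estimate the part near the endpoints trivially, and integrate by parts twice in the other part.

Now we use an argument of Stein \cite{St57}. Let $\mathcal K$ be convolution with $\kappa$, which is bounded on $L^2(\R;\mathcal H)$ by Step 1. By \eqref{eq:CZ}, the kernel of $|x_n|^{-s/2}\mathcal K|x_n|^{s/2}-\mathcal K$ has norm at most a constant times
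\[
\frac{\big|1-|t_n/x_n|^{s/2}\big|}{|x_n-t_n|}.
\]
This scalar kernel is homogeneous of degree $-1$. It defines a bounded operator on $L^2(\R)$ by Schur's test with $|x_n|^{-1/2}$, because
\[
\int_\R\frac{\big|1-|\tau|^{s/2}\big|}{|1-\tau|\,|\tau|^{1/2}}\,d\tau<\infty\qquad\text{for }0\le s<1.
\]
So $\mathcal K$ is bounded on $L^2(\R,|x_n|^{-s};\mathcal H)$, uniformly in $\xi''$. By Plancherel's theorem in $x_1,\dots,x_{n-1}$, the operator $Q$ is bounded on $L^2(T,|x_n|^{-s}\psi)$.

\emph{Step 3: the weight $m_\alpha^{-s}\psi$.} By Step 2 and duality, $Q^*$ is bounded on $L^2(T,|x_n|^s/\psi)$. We must prove the same with $m_\alpha$ in place of $|x_n|$. Since $|x_n|\le m_\alpha$, it is enough to show that
\begin{equation}\label{eq:smoothing}
\int_T|H|^2\,m_\alpha^s\,\frac{\Delta^{2k}}{\psi}\lesssim\int_T|H|^2\,|x_n|^s\,\frac{\Delta^{2k}}{\psi}
\end{equation}
for the holomorphic function $H=\Delta(y)^{-k}Q^*g$.

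On $B(z)$ we have $t_n=x_n+L_y\alpha\cdot\re\zeta$ with $|\zeta|<1/4$. As $s<1$, the mean of $|t_n|^{-s}$ over $B(z)$ is $\lesssim(|x_n|+|L_y\alpha|)^{-s}\le m_\alpha(z)^{-s}$. The mean value property and the Cauchy--Schwarz inequality give
\[
|H(z)|^2m_\alpha(z)^s\lesssim\Delta(y)^{-n}\int_{B(z)}|H(w)|^2|t_n|^s\,dw .
\]
Multiply by $\Delta(y)^{2k}/\psi(y)$, use Lemma \ref{lem:box}, and integrate in $z$. For fixed $w$, the set $\{z:w\in B(z)\}$ has measure $\lesssim\Delta(v)^n$. Indeed $v/2\prec y\prec2v$ on this set, and for each $y$ the point $x$ lies in an ellipsoid of volume $\lesssim\Delta(v)^{n/2}$. Fubini's theorem gives \eqref{eq:smoothing}.
\end{proof}

We combine these bounds by interpolation with change of weights \cite{St56}. We use it in the following form. If a linear operator is bounded for the norms $\|fw_0\|_{p_0}$ and $\|fw_1\|_{p_1}$, where $1\le p_0,p_1\le\infty$, then for $0<r<1$ it is bounded for the norm $\|fw_0^{1-r}w_1^r\|_p$, where $1/p=(1-r)/p_0+r/p_1$.

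\begin{proposition}\label{prop:tube}
Assume that $p>2$ and
\begin{equation}\label{eq:conditions}
(n-2)(p-2)<n,\qquad(n-2+2N)(p-2)<n+2 .
\end{equation}
Then, for all skew $f\in L^2(T)\cap L^p(T,|J_G|^{2-p})$,
\[
\int_T|P_Tf|^p|J_G|^{2-p}\lesssim\int_T|f|^p|J_G|^{2-p}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:L2}, $Q$ and $Q^*$ are bounded on $L^2(T)$. By \eqref{eq:laplace}, the integral $\int_\Lambda e^{-2v\cdot\xi}\Delta(v)^{2k}\,dv$ is a positive multiple of $\Delta(\xi)^{-2k-n/2}$. So \eqref{eq:symbol} shows that $QQ^*$ is a positive multiple of $P_T$. It suffices to prove the estimate for $Q$ and for $Q^*$. By truncation and Fatou's lemma, we may assume in each case that $f$ is bounded with compact support.

Let $\Pi f=|G|^{-1}\sum_{g\in G}(\det g)\,f\circ g$ be the projection onto skew functions. It has norm at most one in every Lebesgue space with a $G$-invariant weight. The operator $Q^*\Pi$ is bounded for $\|f\|_2$, and by Lemma \ref{lem:Qstar} it is bounded for $\|f/J_G\|_\infty$. Interpolating with $r=1-2/p$ gives the estimate for $Q^*$.

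To treat $Q$, choose $\theta\in[0,1]$ such that
\[
s:=(p-2)N\theta<1,\qquad(p-2)\big(n-2+2(1-\theta)N\big)<n .
\]
If $(p-2)N<1$, the first condition in \eqref{eq:conditions} allows $\theta=1$. Otherwise, the second condition allows any $\theta$ slightly smaller than $1/((p-2)N)$.

Let $\beta$ and $\phi$ be as in \eqref{eq:phi}. For small $\eps$, the exponents $\gamma=(p-2)\beta$ and $\delta=(p-2)\eps$ satisfy $2\gamma/n+\delta<1$. If $N=0$, then $\phi^{p-2}=\psi$. If $N\ge1$, then
\[
\phi^{p-2}=\prod_{\alpha\in R_G}\big(m_\alpha^{-s}\psi\big)^{1/N}.
\]
By Lemma \ref{lem:L2} and repeated interpolation, $Q$ is bounded on $L^2(T,\phi^{p-2})$. Thus $Q\Pi$ is bounded for the norm $\|f\phi^{(p-2)/2}\|_2$. By Lemma \ref{lem:Linfty}, it is bounded for the norm $\|f/(J_G\phi)\|_\infty$. Interpolating with $r=1-2/p$, the powers of $\phi$ cancel:
\[
\big(\phi^{(p-2)/2}\big)^{2/p}\,\big(|J_G|\phi\big)^{-(1-2/p)}=|J_G|^{(2-p)/p}.
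\]
This is the estimate for $Q$.
\end{proof}

The next computation will show that the second condition in \eqref{eq:conditions} is sharp.

\begin{lemma}\label{lem:test}
Let $\varphi$ be equal to $J_G$ on the ball $|z-i\e|<1/2$ and to zero elsewhere. Then
\begin{equation}\label{eq:test}
P_T\varphi(z)=c\,J_G(z)\,\Delta(\e-iz)^{-n-N},\qquad c\ne0.
\end{equation}
Moreover, $\int_T|P_T\varphi|^p|J_G|^{2-p}=\infty$ for $p=\frac{3n-2+4N}{2n+2N}$.
\end{lemma}

\begin{proof}
The ball is relatively compact in $T$, and $J_G(i\e+\zeta)=J_G(\zeta)$. Expand the kernel at $w=i\e+\zeta$ in powers of $\ol\zeta$. Monomials are orthogonal on a ball, and the squared norm of $\zeta^I$ is $I!$ times a number depending only on $|I|$. Therefore $P_T\varphi$ is a nonzero multiple of $J_G(\partial)\,\Delta(\e-iz)^{-n}$.

Now $\Delta(\e-iz)=(1-iz_1)^2+z'\cdot z'$. For any holomorphic function $E$ of one variable, the chain rule gives
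\[
J_G(\partial)\,E(z'\cdot z')=\sum_{j\le N}q_j(z')\,E^{(j)}(z'\cdot z').
\]
Here $q_j$ is independent of $E$ and is either zero or a homogeneous polynomial of degree $2j-N$, and $q_N=2^NJ_G$. The left side is skew for every $E$. So each $q_j$ is skew, hence divisible by $J_G$, and $q_j=0$ for $j<N$. This is a case of Hobson's formula, and it proves \eqref{eq:test}.

Let $\nu=(n+N)p=3n/2-1+2N$. We have $|J_G(z)|\ge|J_G(y)|$. The substitution $x=L_{\e+y}X$ gives
\[
\int_{\R^n}|\Delta(\e-iz)|^{-\nu}\,dx\gtrsim\Delta(\e+y)^{n/2-\nu}.
\]
Restrict to $y=(r+B,r\omega)$ with $r>1$, $0<B<1$ and $\omega\in S^{n-2}$. There $\Delta(\e+y)\approx r$, and $J_G(y)=r^NJ_G(0,\omega)$. Hence
\[
\int_T|J_G(z)|^2|\Delta(\e-iz)|^{-\nu}\,dz\gtrsim\int_1^\infty r^{2N+n/2-\nu}\,r^{n-2}\,dr=\int_1^\infty\frac{dr}r=\infty.\qedhere
\]
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
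\emph{Boundedness.} The case $p=2$ is trivial, so let $2<p<p_W$. The conditions \eqref{eq:conditions} then hold for every $N\le N_W$. The second is immediate, and the first follows from
\[
p-2<\frac{n+2}n<\frac n{n-2}.
\]
Let $f$ be as in \eqref{eq:weighted}. By compactness, it suffices to find for each $z_0\in\ol{\Lie_n}$ a neighbourhood $U$, independent of $f$, such that
\begin{equation}\label{eq:local}
\int_{U\cap\Lie_n}|Pf|^p\sigma\lesssim\int_{\Lie_n}|f|^p\sigma .
\end{equation}

Suppose first that $z_0\in\Lie_n$. Write $f=J_W\cdot(u\circ\pi)$, so that $|Pf|^p\sigma=|(P_Du)\circ\pi|^p|J_W|^2$. On compact subsets of $D$ we have $|P_Du|\lesssim\|u\|_{L^2}\lesssim\|u\|_{L^p}$. This gives \eqref{eq:local}.

Now let $z_0$ be a boundary point. Let $a$ be a real unit vector proportional to $\re z_0$ or to $\im z_0$, whichever is nonzero. Every mirror through $z_0$ contains $a$. So the polynomial $J_W/J_{W_a}$ does not vanish at $z_0$. Put $\sigma_a=|J_{W_a}|^{2-p}$. Since $p>2$,
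\begin{equation}\label{eq:sigma}
\sigma\lesssim\sigma_a\ \text{ near }z_0,\qquad\sigma_a\lesssim\sigma\ \text{ on }\Lie_n .
\end{equation}

For each $w$, the function $h(w,\lambda a)=1-2\ol\lambda\,w\cdot a+\ol\lambda^2\,w\cdot w$ vanishes for at most two unimodular numbers $\lambda$. Choose three distinct unimodular numbers $\lambda_1,\lambda_2,\lambda_3$ with $h(z_0,\lambda_ja)\ne0$. For small $c>0$, the three sets
\[
E_j=\{w\in\ol{\Lie_n}:|h(w,\lambda_ja)|\ge c\}
\]
cover $\ol{\Lie_n}$. They also all contain $U\cap\Lie_n$, for a small neighbourhood $U$ of $z_0$. These sets are $W_a$-invariant. So we can write $f=f_1+f_2+f_3$, where $f_j$ is skew for $W_a$, is supported in $E_j$, and satisfies $|f_j|\le|f|$.

Transfer $f_j$ to $T$ by the map $\Phi_{a,\lambda_j}$ of \eqref{eq:chart}. The group $G$ has at most $N_W$ mirrors, and the preimage of $E_j$ is bounded. By \eqref{eq:chartbounds}, \eqref{eq:transform} and Proposition \ref{prop:tube},
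\[
\int_{U\cap\Lie_n}|Pf_j|^p\sigma_a\lesssim\int_{\Lie_n}|f_j|^p\sigma_a .
\]
Summing over $j$ and using \eqref{eq:sigma} gives \eqref{eq:local}.

\smallskip
\emph{Unboundedness.} Let $p=p_W'<2$, and suppose that \eqref{eq:weighted} holds. Choose a real unit vector $a$ that lies on $N=N_W$ mirrors. Let $\Psi=\Phi_{a,-1}$, so that $\Psi(0)=a$, and let $G$ be as in \eqref{eq:chart}. With $\varphi$ as in Lemma \ref{lem:test} and $\eps>0$ small, define $f_\eps$ on $\Lie_n$ by
\[
\det\Psi'(\eps z)\,f_\eps(\Psi(\eps z))=\varphi(z),\qquad z\in T.
\]
The functions $f_\eps$ are uniformly bounded, skew for $W_a$, and supported within distance $O(\eps)$ of $a$. Applying \eqref{eq:transform} to the biholomorphism $z\mapsto\Psi(\eps z)$, we get
\begin{equation}\label{eq:scaled}
\det\Psi'(\eps z)\,(Pf_\eps)(\Psi(\eps z))=P_T\varphi(z).
\end{equation}

The function
\[
\widetilde f_\eps=\frac1{|W_a|}\sum_{g\in W}(\det g)\,f_\eps\circ g
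\]
is skew for $W$. The difference $\widetilde f_\eps-f_\eps$ is supported near the points $ga\ne a$, and its $L^1$ norm is $O(\eps^{2n})$. At those points $h(a,ga)=2-2\,a\cdot ga\ne0$. Hence $P(\widetilde f_\eps-f_\eps)\to0$ uniformly near $a$. In addition, $\eps^{-N}|J_W(\Psi(\eps z))|$ converges locally uniformly to a positive multiple of $|J_G(z)|$. It follows that
\[
\int_{\Lie_n}|\widetilde f_\eps|^p\sigma=O\big(\eps^{2n+N(2-p)}\big).
\]
Apply \eqref{eq:weighted} to $\widetilde f_\eps$, change variables by $z\mapsto\Psi(\eps z)$ on the left side, and divide by $\eps^{2n+N(2-p)}$. As $\eps\to0$, Fatou's lemma and \eqref{eq:scaled} give
\[
\int_T|P_T\varphi|^p|J_G|^{2-p}<\infty .
\]
This contradicts Lemma \ref{lem:test}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
By Theorem \ref{thm:main} and Proposition \ref{prop:lift}, the set of exponents for which \eqref{eq:basic} holds contains $[2,p_W)$ and does not contain $p_W'$. This set is an interval which is stable under $p\mapsto p'$, so it equals $(p_W',p_W)$. By Example \ref{ex:tetra}, the tetrablock is the case $n=3$, $N_W=1$, where $p_W=11/3$ and $p_W'=11/8$.
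\end{proof}

\begin{thebibliography}{BBGRS}

\bibitem[AWY]{AWY} A.~A. Abouhajar, M.~C. White and N.~J. Young, \emph{A Schwarz lemma for a domain related to $\mu$-synthesis}, J. Geom. Anal. \textbf{17} (2007), 717--750.

\bibitem[BB]{BB} D. B\'ekoll\'e and A. Bonami, \emph{Estimates for the Bergman and Szeg\H{o} projections in two symmetric domains of $\C^n$}, Colloq. Math. \textbf{68} (1995), 81--100.

\bibitem[BBGR]{BBGR} D. B\'ekoll\'e, A. Bonami, G. Garrig\'os and F. Ricci, \emph{Littlewood--Paley decompositions related to symmetric cones and Bergman projections in tube domains}, Proc. London Math. Soc. \textbf{89} (2004), 317--360.

\bibitem[BBGRS]{BBGRS} D. B\'ekoll\'e, A. Bonami, G. Garrig\'os, F. Ricci and B. Sehba, \emph{Analytic Besov spaces and Hardy-type inequalities in tube domains over symmetric cones}, J. Reine Angew. Math. \textbf{647} (2010), 25--56.

\bibitem[BBPR]{BBPR} D. B\'ekoll\'e, A. Bonami, M.~M. Peloso and F. Ricci, \emph{Boundedness of Bergman projections on tube domains over light cones}, Math. Z. \textbf{237} (2001), 31--59.

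\bibitem[Be]{Bell} S.~R. Bell, \emph{Proper holomorphic mappings and the Bergman projection}, Duke Math. J. \textbf{48} (1981), 167--175.

\bibitem[BCEM]{BCEM} C. Bender, D. Chakrabarti, L. Edholm and M. Mainkar, \emph{$L^p$-regularity of the Bergman projection on quotient domains}, Canad. J. Math. \textbf{74} (2022), 732--772.

\bibitem[BN]{BN} A. Bonami and C. Nana, \emph{Some questions related to the Bergman projection in symmetric domains}, Adv. Pure Appl. Math. \textbf{6} (2015).

\bibitem[BD]{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. \textbf{182} (2015), 351--389.

\bibitem[CM]{CM} D. Chakrabarti and A. Monguzzi, \emph{The $L^p$-regularity problem for the Bergman projection of two-dimensional Rudin ball quotients}, arXiv:2601.23074.

\bibitem[CJY]{CJY} L. Chen, M. Jin and Y. Yuan, \emph{Bergman projection on the symmetrized bidisk}, J. Geom. Anal. \textbf{33} (2023).

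\bibitem[CKY]{CKY} L. Chen, S.~G. Krantz and Y. Yuan, \emph{$L^p$ regularity of the Bergman projection on domains covered by the polydisc}, J. Funct. Anal. \textbf{279} (2020), 108522.

\bibitem[DM]{DM} G.~M. Dall'Ara and A. Monguzzi, \emph{Nonabelian ramified coverings and $L^p$-boundedness of Bergman projections in $\C^2$}, J. Geom. Anal. \textbf{33} (2023).

\bibitem[EKZ]{EKZ} A. Edigarian, \L. Kosi\'nski and W. Zwonek, \emph{The Lempert theorem and the tetrablock}, J. Geom. Anal. \textbf{23} (2013), 1818--1831.

\bibitem[FK]{FK} J. Faraut and A. Kor\'anyi, \emph{Analysis on Symmetric Cones}, Oxford University Press, 1994.

\bibitem[GZ]{GZ} G. Ghosh and W. Zwonek, \emph{2-proper holomorphic images of classical Cartan domains}, Indiana Univ. Math. J. (2025).

\bibitem[Go]{Got} E. Gottschling, \emph{Reflections in bounded symmetric domains}, Comm. Pure Appl. Math. \textbf{22} (1969), 693--714.

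\bibitem[Hu]{Hum} J.~E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem[HW]{HW} Z. Huo and B.~D. Wick, \emph{$L^p$ regularity of the Bergman projection on the symmetrized polydisc}, Canad. J. Math. (2025).

\bibitem[Me]{Mes} M. Meschiari, \emph{On the reflections in bounded symmetric domains}, Ann. Scuola Norm. Sup. Pisa \textbf{26} (1972), 403--435.

\bibitem[St1]{St56} E.~M. Stein, \emph{Interpolation of linear operators}, Trans. Amer. Math. Soc. \textbf{83} (1956), 482--492.

\bibitem[St2]{St57} E.~M. Stein, \emph{Note on singular integrals}, Proc. Amer. Math. Soc. \textbf{8} (1957), 250--254.

\bibitem[T]{T} M. Trybu\l a, \emph{Proper holomorphic mappings, Bell's formula, and the Lu Qi-Keng problem on the tetrablock}, Arch. Math. \textbf{101} (2013), 549--558.

\bibitem[Z]{Z} Y.~E. Zeytuncu, \emph{A survey of the $L^p$ regularity of the Bergman projection}, Complex Anal. Synerg. \textbf{6} (2020).

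\end{thebibliography}

\end{document}
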